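\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Affleck-Dine inflation in supergravity\\ with baryogenesis completed during inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Affleck-Dine inflation one complex scalar field is responsible for both inflation and the baryon asymmetry.
The supergravity model of Kawasaki and Ueda assumes the stabilization of a second field, needs a nonminimal coupling $\xi=10^5$, and neglects preheating.
In this paper we construct a model with two chiral superfields in which the stabilization is derived and there is no large nonminimal coupling.
Owing to a $Z_{24}$ symmetry, more than $97\%$ of the charge is produced before inflation ends.
To first order in the charge-generating coupling, we bound the charge from above and below without the slow-roll approximation.
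We also show that inhomogeneous evolution after inflation changes it by less than $1\%$, under an explicit condition on the peak field amplitude.
The observed baryon density then fixes the e-folding number without reference to the reheating history.
We find $n_s\simeq0.969$ and $r\simeq0.008$, consistent with the current data, and negligible baryon isocurvature.
\end{abstract}

\section{Introduction}

Inflation accounts for the homogeneity of the universe and for the origin of its fluctuations, and its models are now strongly constrained.
The combination of Planck, ACT, SPT and BICEP/Keck gives the spectral index $n_s=0.9682\pm0.0032$ and the tensor-to-scalar ratio $r<0.034$.
With DESI data the index moves to $0.9728\pm0.0029$~\cite{Balkenhol}.
Potentials that approach a plateau as an inverse power of the field are compatible with both values.
They arise from higher-order poles in the kinetic term~\cite{Galante,KLpoly,Pallis}.

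Inflation also erases any earlier baryon number, so the observed asymmetry must have a dynamical origin.
In the Affleck-Dine (AD) mechanism~\cite{AD,DRT} it comes from the rotation of a complex scalar field.
It is economical to identify this field with the inflaton.
This has been done without supersymmetry (SUSY)~\cite{HK,Cline,LSM,BHM} and with it~\cite{KT,EGP,LK,KU}.
In these works the asymmetry is calculated from the homogeneous field.
However, Lozanov and Amin~\cite{LA} found that fragmentation of the inflaton can change such a result substantially.

Kawasaki and Ueda~\cite{KU} realized the AD inflation of Ref.~\cite{Cline} in supergravity with two chiral superfields.
They left open the stabilization of the second field, the origin of the superpotential and the large nonminimal coupling, and they did not include preheating.
Their value $n_s=0.961$ now lies more than $2\sigma$ and $4\sigma$ below the two measurements quoted above.

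In this paper we construct a model in which the second field is shown to be stable, the form of the superpotential follows from symmetries, and no large nonminimal coupling appears.
Two earlier ideas are essential.
Hertzberg and Karouby~\cite{HK} calculated the charge to first order in a $Z_n$-invariant operator $\Phi^n$ and noticed that for large $n$ it is produced in the late stage of inflation.
They used quadratic inflation, which is now excluded.
Their asymmetry depends on the initial phase, and their large-$n$ formula contains a numerically determined constant.
Kasuya and Takahashi~\cite{KT} made the phase heavy with a term quadratic in $\Phi^n-\bar\Phi^n$ in the K\"ahler potential.
In their model the charge arises after inflation and was studied numerically.

We arrange that the force holding the phase and the force producing the charge switch off one after the other, both before inflation ends.
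This leads to three results which, to our knowledge, have not been obtained in AD inflation before:
\begin{itemize}
\item upper and lower bounds on the charge, with no fitted constant and no free initial phase, Eq.~\eqref{eq:main};
\item a bound on its change during nonlinear preheating, Eq.~\eqref{eq:prebound};
\item a determination of $n_s$ and $r$ from the baryon density that is independent of reheating, Eq.~\eqref{eq:clock}.
\end{itemize}

Sec.~\ref{sec:model} presents the model and its basic equations.
In Sec.~\ref{sec:analysis} we derive the bounds and compare the model with observations.
Sec.~\ref{sec:conclusion} contains our conclusions.

\section{AD inflation}
\label{sec:model}

We set the reduced Planck mass to unity and treat the fields classically, apart from their linear vacuum fluctuations.

\subsection{Model with nonminimal coupling}

The model of Ref.~\cite{KU} is
\begin{align}
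K=-3\ln\left[e^{-(|\Phi|^2+|\Psi|^2)/3}+\xi(\Phi^p+\bar\Phi^p)\right],\qquad
W=\lambda\Phi^p\Psi+\mu\Phi^q ,
\end{align}
with $p=3$, $\xi=10^5$, and $\Psi=0$ imposed by assumption.
The $\xi$ term flattens the potential and confines the phase of $\Phi$ to a valley.
A soft SUSY-breaking term proportional to $\Phi^q$ makes the field rotate after inflation.
The result therefore depends on the field staying homogeneous while it oscillates.
We keep the field content and the valley, but we let the torque act earlier.

\subsection{SUSY potential}

We assign $B-L=+1$ to $\Phi$ and $-1$ to $\Psi$, and R-charges $0$ and $2$ respectively.
We impose $U(1)_R$, CP, and the $Z_n$ subgroup of $U(1)_{B-L}$.
The most general superpotential is then $\Psi\Phi$ times a power series in $\Phi^n$ with real coefficients,
\begin{align}
W=\lambda\Psi\Phi\,(1+b\,\Phi^n+\cdots).
\label{eq:W}
\end{align}
We regard $b>0$ as the only source of $U(1)_{B-L}$ breaking in $W$, so the omitted terms are of order $b^2$.

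With $u=|\Phi|^2<1$, we define
\begin{align}
K_0=\frac{u}{1-u},\qquad G=\partial_\Phi\partial_{\bar\Phi}K_0=\frac{1+u}{(1-u)^3},\qquad
g=G\,(\mathrm{Re}\,\Phi^n)^2 ,
\end{align}
and take the K\"ahler potential
\begin{align}
K=K_0+S-S^2,\qquad S=Z|\Psi|^2,\qquad Z=e^{K_0-g}.
\label{eq:K}
\end{align}
A superpotential linear in a stabilizer field, and a quartic term for that field, are standard~\cite{KYY,KLR}.
Fractional K\"ahler potentials were used in Ref.~\cite{Pallis}.
Shaping the scalar potential through $Z$ is the method of Ref.~\cite{KLstream}, where the stabilizer is nilpotent.
Here $\Psi$ is an ordinary chiral superfield.

A small $b$ is technically natural, since the symmetry becomes $Z_{2n}$ at $b=0$.
The Gaussian curvature of the $\Phi$ plane, $-G^{-1}\partial_\Phi\partial_{\bar\Phi}\ln G$, lies between $-4$ and $0$.
All numbers below are for
\begin{align}
n=24,\qquad 10^{-3}\le b\le3\times10^{-2}.
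\end{align}

The scalar potential can be found exactly. Let
\begin{align}
V=\lambda^2|\Phi|^2\,|1+b\Phi^n|^2\,e^{g},\qquad
D\Psi=d\Psi+\Psi\,\partial_\Phi\ln Z\,d\Phi .
\label{eq:V}
\end{align}
In the basis $(d\Phi,D\Psi)$ the K\"ahler metric is diagonal:
\begin{align}
\tilde G\,|d\Phi|^2+(1-4S)Z\,|D\Psi|^2,\qquad
\tilde G=G+(S-2S^2)\,\partial_\Phi\partial_{\bar\Phi}\ln Z .
\label{eq:metric}
\end{align}
It is positive in a neighborhood of $\Psi=0$, which is the region we use.
Furthermore $K+\ln|W|^2=\ln V+\ln S+S-S^2$.
The holomorphic differential of this function is $\partial_\Phi\ln V\,d\Phi+(1+S-2S^2)D\Psi/\Psi$.
The F-term potential is therefore
\begin{align}
V_F&=Ve^{S-S^2}\left[\frac{(1+S-2S^2)^2}{1-4S}+\frac{S\,|\partial_\Phi\ln V|^2}{\tilde G}-3S\right]\notag\\
&=V+V\left(4+\frac{|\partial_\Phi\ln V|^2}{G}\right)S+O(S^2).
\label{eq:VF}
\end{align}
There is no term linear in $\Psi$. Hence $\Psi=0$ is an exact solution, and on it the potential is $V$.

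At $b=0$ the potential has $2n$ straight valleys, $\mathrm{Re}\,\Phi^n=0$, along which $V=\lambda^2u$.
The valley term $g$ falls as $|\Phi|^{2n}$ when the field rolls inward, and the $b$ term falls as $|\Phi|^n$.
Thus the phase is first released and then pushed.
Soft SUSY breaking is not needed for this, and we neglect it.

\subsection{Equations of motion}

We first consider the motion along a valley at $b=0$.
The canonical field is given by $d\sigma=\sqrt{2G}\,d|\Phi|$.
It is convenient to use
\begin{align}
\tau=-\ln u,\qquad v=\frac{d\ln V}{d\sigma},\qquad \beta=v\,v',\qquad \cN=\int_\tau^\infty\frac{d\tau}{v^2},
\end{align}
where a prime denotes $d/d\tau$.
The variable $\tau$ runs from $0$ in the far past to $\infty$ at the first passage through the origin.
The function $\cN$ is the slow-roll e-folding number. In our model
\begin{align}
v^2=\frac{2}{uG}=\frac{8\sinh^3(\tau/2)}{\cosh(\tau/2)},\qquad
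\beta=2\sinh^2\frac\tau2\left(3-\tanh^2\frac\tau2\right),\qquad
\cN=\frac{1}{8\sinh^2(\tau/2)} .
\end{align}
For small $\tau$ these are $v^2\simeq\tau^3$, $\beta\simeq3\tau^2/2$ and $\cN\simeq1/(2\tau^2)-1/24$.

The function $(\ln v)'=[3\coth(\tau/2)-\tanh(\tau/2)]/4$ is positive and decreasing.
Also $v''/v=[3\coth^2(\tau/2)+3\tanh^2(\tau/2)-2]/16$ is positive.
So $v$ is increasing, log-concave and convex. Since $\beta'=v'^2+vv''$, this gives
\begin{align}
\beta^2\le v^2\beta'\le2\beta^2 .
\label{eq:convex}
\end{align}

Let $N=\ln a$, $x=-d\sigma/dN$ and $\epsilon=x^2/2<3$. The exact equations of motion are
\begin{align}
\frac{dx}{dN}=(3-\epsilon)(v-x),\qquad \frac{d\tau}{dN}=xv .
\label{eq:eom}
\end{align}
Since $v$ increases, the inequality $x<v$ persists, and $x$ increases until the field reaches the origin.
Inflation ends at $x=\sqrt2$. Because $v^2(1.25)<2$, this happens at $\tau_e>1.25$, where $u_e<1/3$.

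We will also use $h=a^3H$ and $z=v/x=1+w$.
The Friedmann equations and Eq.~\eqref{eq:eom} give
\begin{align}
\dot h=a^3V,\qquad (\ln h)'=\frac{(3-\epsilon)z}{v^2},\qquad
v^2w'=z\left[\beta-(3-\epsilon)zw\right].
\label{eq:hw}
\end{align}
Inflationary solutions approach one another exponentially in $N$~\cite{SB}.
We assume that inflation lasts long enough, and work with the attractor, that is, with slow-roll initial conditions imposed at $\tau\to0$.

\subsection{Perturbations}
\label{sec:pert}

We first show that $\Psi$ is stabilized.
By Eqs.~\eqref{eq:metric} and \eqref{eq:VF}, the field $\sqrt Z\,\Psi$ is canonical up to a phase rotation, and along the valley its mass is
\begin{align}
m_\Psi^2=4V+\frac{\lambda^2}{G}-\left(G-\partial_\Phi\partial_{\bar\Phi}g\right)|\dot\Phi|^2 .
\end{align}
The last term is the effect of the field-space curvature.
On the valley $\partial_\Phi\partial_{\bar\Phi}g=Gn^2u^{n-1}/2\ge0$, and $1/G\ge1-4u$.
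Hence $m_\Psi^2\ge\lambda^2-G|\dot\Phi|^2$.
The kinetic energy $G|\dot\Phi|^2$ is at most $V/2$ during inflation.
Afterwards it is at most the energy density at the end of inflation, $3\lambda^2u_e/2$.
Both are smaller than $\lambda^2/2$, so
\begin{align}
m_\Psi^2>\frac{\lambda^2}{2}>\frac32H^2
\end{align}
along the whole homogeneous trajectory, during and after inflation.
In slow roll $m_\Psi^2\simeq12H^2$.

Next we write $\arg\Phi=\pi/(2n)+\vartheta$.
At $b=0$ the perturbation of $\vartheta$ decouples from the curvature perturbation by reflection symmetry, and it obeys
\begin{align}
\delta\ddot\vartheta+\left(3-\frac{2\beta}{z}\right)H\,\delta\dot\vartheta+\left(\frac{k^2}{a^2}+M^2\right)\delta\vartheta=0,
\qquad M^2=n^2u^{n-1}V .
\end{align}
We will find that the CMB pivot scale leaves the horizon at $\tau_*\simeq0.10$, where $M\simeq13H$.
The phase stays heavy, $M>2H$, until $\tau=0.25$, which is more than $41$ e-folds later.
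During this time its WKB amplitude, proportional to $v\,(a^3M)^{-1/2}$, falls by a factor of more than $10^{25}$.
The same damping removes an initial displacement from the valley.

All patches on CMB scales therefore follow a single trajectory by the time the charge is produced.
Both the baryon isocurvature perturbation and the feeding of the curvature perturbation by the phase are negligible.
The single-field formulas apply, and to leading order in slow roll
\begin{align}
A_s=\frac{H_*^2}{4\pi^2v_*^2},\qquad n_s=1-v_*^2-2\beta_*,\qquad r=8v_*^2 .
\label{eq:obs}
\end{align}

\subsection{Baryon asymmetry}

The comoving $B-L$ charge is $Q=2a^3Gu\,\dot\vartheta$, and it satisfies $\dot Q=-a^3\partial_\vartheta V$.
Dividing by $\dot h=a^3V$, we get the exact equation $dQ/dh=-\partial_\vartheta\ln V$.
To first order in $b$ we have $\vartheta=O(b)$, the radial motion is unperturbed, and
\begin{align}
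\frac{dQ}{dh}=F\left(1-\frac{\vartheta}{\vartheta_v}\right),\qquad \vartheta'=\frac{zQ}{4h},
\label{eq:Q}
\end{align}
where
\begin{align}
F=2nb\,e^{-n\tau/2},\qquad \vartheta_v=\frac{b\,e^{n\tau/2}}{nG}.
\end{align}
Here $F$ is the torque of the $b$ term. The increasing function $\vartheta_v$ is the displaced bottom of the valley.

Neighboring valleys are related by CP and give opposite charges of equal size.
CP is thus broken spontaneously during inflation, and we choose a valley with $Q>0$.
Since $Q$ is odd in $b$, the relative corrections to Eq.~\eqref{eq:Q} are of order $b^2$.\footnote{
For example, the term $b^2u^n$ in $\ln V$ shifts the e-folding number by $nb^2\int_{\tau_*}^\infty e^{-n\tau}v^{-2}d\tau\simeq44b^2\le0.04$.}

The inflaton has mass $\lambda$ and can decay through a small Yukawa coupling $\Phi LH_u$, which conserves $B-L$.
We assume that the matter scalars stay at the origin during inflation and that the decay occurs above the electroweak scale.
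The $Z_n$ symmetry forbids $(LH_u)^2$ and the other low-dimensional operators that could wash out the charge, so neutrinos are Dirac particles.
Sphalerons convert the charge into a baryon number $c_sQ$, with $c_s=28/79$ for heavy superpartners~\cite{HT}.

\section{Analysis}
\label{sec:analysis}

\subsection{Methods}

The charge is produced one or two e-folds before the end of inflation.
Slow roll is not accurate there, and the charge depends exponentially on the e-folding number.
We therefore use differential inequalities for the exact equations.

\paragraph{Expansion.}
We first show that the region
\begin{align}
w\ge w_-\equiv\frac{\beta}{3(1+\beta)},\qquad (3-\epsilon)zw\le\beta
\label{eq:strip}
\end{align}
cannot be left as $\tau$ increases.
On the second boundary Eq.~\eqref{eq:hw} gives $w'=0$.
Since $\epsilon$ increases, $(3-\epsilon)zw$ decreases there, while $\beta$ increases.
On the first boundary Eqs.~\eqref{eq:hw} and \eqref{eq:convex} give
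\begin{align}
v^2w'\ge\beta-3w_-(1+w_-)=\frac{\beta^2(2+3\beta)}{3(1+\beta)^2}
>\frac{v^2\beta'}{3(1+\beta)^2}=v^2w_-' .
\end{align}
So the flow points inward on both boundaries.
The value $w=w_-$ satisfies both conditions and is a slow-roll initial condition for $\tau\to0$.
Hence the attractor obeys Eq.~\eqref{eq:strip} for all $\tau$.

Now define $\omega(\tau)$ by
\begin{align}
h=C\,\omega\,v\,e^{-3\cN},
\label{eq:omega}
\end{align}
with a constant $C$. Then $v^2(\ln\omega)'=(3-\epsilon)z-3-\beta$.
The second condition in Eq.~\eqref{eq:strip} gives $(3-\epsilon)z\le3+\beta$.
The first gives
\begin{align}
(3-\epsilon)z=3+3w-\frac{v^2}{2z}\ge3+\frac{\beta}{1+\beta}-\frac{v^2}{2}.
\end{align}
Using $\beta^2\le v^2\beta'$, we find $0\ge(\ln\omega)'\ge-\beta'/(1+\beta)-1/2$.
Thus $\omega$ has a finite nonzero limit at $\tau=0$. We choose $C$ so that this limit is $1$, and obtain
\begin{align}
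\frac{e^{-\tau/2}}{1+\beta}\le\omega\le1\qquad(0<\tau<\infty).
\label{eq:hbound}
\end{align}

Let $Q_F(\tau)=\int_0^\tau F\,h'\,d\tau$ be the charge produced by the torque $F$ alone.
Integration by parts gives $Q_F(\infty)=n^2b\int_0^\infty h\,e^{-n\tau/2}d\tau$. Therefore
\begin{align}
\int_0^\infty P_-\,d\tau\le\frac{Q_F(\infty)}{n^2bC}\le\int_0^\infty P_+\,d\tau,\qquad
P_+=v\,e^{-3\cN-n\tau/2},\quad P_-=\frac{e^{-\tau/2}}{1+\beta}P_+ .
\label{eq:QF}
\end{align}
This result holds for every $n$.
It also holds for every $K_0(u)$ for which $v$ is increasing, convex and log-concave and vanishes at $\tau=0$.
An example is the $\alpha$-attractor $K_0=-3\alpha\ln(1-u)$, for which $v\propto\sinh(\tau/2)$.

\paragraph{Force from the valley.}
It remains to bound the second term in $dQ/dh$. From now on $n=24$. We show that
\begin{align}
|\vartheta|\le0.1\,b\,\max(1,e^{4\tau-2}).
\label{eq:thetabound}
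\end{align}

Consider first $\tau\le1/2$, where $v^2<0.126$ and $\beta<0.376$. Define
\begin{align}
E^2=(\vartheta-\vartheta_v)^2+AQ^2,\qquad A=\frac{z\,\vartheta_v}{4Fhh'}\propto\frac{e^{n\tau}v^4}{a^6}.
\end{align}
Eq.~\eqref{eq:Q} gives $(E^2)'=-2(\vartheta-\vartheta_v)\vartheta_v'+A'Q^2$.
In this range $v^2(\ln A)'=nv^2+4\beta-6z$ is negative, so $E'\le\vartheta_v'$.
On the attractor $E$ and $\vartheta_v$ both vanish as $\tau\to0$, and hence $E\le\vartheta_v$.
It follows that $0\le\vartheta\le2\vartheta_v$, and then $|Q|\le Q_F$ by Eq.~\eqref{eq:Q}.

In the same range the inequalities derived above give $z<1.13$ and $(\ln h)'>24$.
The latter implies $Q_F=hF+12\int_0^\tau hF\,d\tau\le2hF$.
Therefore $|\vartheta'|\le1.13F/2$.
We use $\vartheta\le2\vartheta_v$ up to $\tau=0.3$ and integrate $\vartheta'$ from there:
\begin{align}
|\vartheta|\le2\vartheta_v(0.3)+2.26\,b\,e^{-3.6}<(0.031+0.062)\,b<0.1\,b .
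\end{align}

For $\tau>1/2$ we have $|Q|\le2Q_F$ as long as $|\vartheta|\le\vartheta_v$.
The ratio $Q_F/h$ is a running average of the decreasing function $F$, so it stays below $2F(1/2)<0.24\,b$.
Since $x$ increases and $(\ln v)'<4$, we also have $z<1.13\,e^{4\tau-2}$.
Thus $|\vartheta'|<0.14\,b\,e^{4\tau-2}$, which integrates to Eq.~\eqref{eq:thetabound}.
Because $\vartheta_v>0.6\,b\,e^{12\tau-6}$ in this range, the condition $|\vartheta|\le\vartheta_v$ never fails.
This proves Eq.~\eqref{eq:thetabound}.

The resulting bound on $F|\vartheta|/\vartheta_v$ is a decreasing function of $\tau$.
Integration by parts shows that its integral over $h$ can only grow if $\omega$ is replaced by $1$. Hence
\begin{align}
\frac{|Q(\infty)-Q_F(\infty)|}{n^2bC}\le\int_0^\infty P_\delta\,d\tau,\qquad
P_\delta=0.2\,G\,e^{-12\tau}\max(1,e^{4\tau-2})\,\frac{3+\beta}{v^2}\,P_+ .
\label{eq:Qdelta}
\end{align}

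\subsection{Results}

The functions $P_\pm$ and $P_\delta$ are elementary, and their values are listed in Table~\ref{tab:P}.
Summing the rows with the trapezoidal rule gives
\begin{align}
\int P_+\,d\tau\simeq2.68\times10^{-6},\qquad
\int P_-\,d\tau\simeq1.05\times10^{-6},\qquad
\int P_\delta\,d\tau\simeq0.22\times10^{-6}.
\end{align}
Rounding outward, we find that the charge at the first passage through the origin is
\begin{align}
Q=n^2b\,C\,I,\qquad 0.8\times10^{-6}<I<3.0\times10^{-6}.
\label{eq:main}
\end{align}

\begin{table}[t]
\centering
\caption{The integrands of Eqs.~\eqref{eq:QF} and \eqref{eq:Qdelta} for $n=24$, in units of $10^{-6}$.}
\label{tab:P}
\vspace{2mm}
\small
\begin{tabular}{ccccccccccccc}
\hline
$\tau$&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1.0&1.1&1.2&1.3&1.4\\
\hline\hline
$P_+$&0.00&0.20&2.46&6.08&6.97&5.25&3.09&1.55&0.70&0.29&0.12&0.04\\
$P_-$&0.00&0.13&1.39&2.93&2.83&1.79&0.89&0.37&0.14&0.05&0.02&0.01\\
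$P_\delta$&0.02&0.78&0.87&0.37&0.09&0.02&0.00&0.00&0.00&0.00&0.00&0.00\\
\hline
\end{tabular}
\end{table}

As a check, the exponent of $P_+$ is stationary at $v^2=6/n$, that is, at $\epsilon\simeq3/n$.
The saddle-point approximation for large $n$ gives
\begin{align}
\int_0^\infty P_+\,d\tau\simeq\frac{\sqrt{2\pi}}{3}\left(\frac6n\right)^{7/6}\exp\left[\frac18-\frac92\left(\frac n6\right)^{2/3}\right],
\end{align}
which is $2.2\times10^{-6}$ for $n=24$.

Since $\tau_e>1.25$, the part of $I$ produced after the end of inflation is at most about $\int_{1.25}^\infty P_+d\tau\simeq1.9\times10^{-8}$.
The valley term is negligible there.
More than $97\%$ of the charge is thus present before inflation ends.
In Sec.~\ref{sec:pre} we give the condition under which it is conserved afterwards.

A conserved comoving charge can be compared directly with the present baryon density $n_{B0}$.
With $a=1$ today, $n_{B0}=c_sQ$.
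The pivot scale satisfies $k_*=a_*H_*$, so $h_*=k_*^3/H_*^2$.
We eliminate $C$ with Eq.~\eqref{eq:omega} and $H_*$ with Eq.~\eqref{eq:obs}, and obtain
\begin{align}
\frac{n_{B0}}{k_*^3}=\frac{c_s\,n^2b}{4\pi^2A_s}\,\frac{I}{\omega_*}\,\frac{e^{3\cN_*}}{v_*^3}.
\label{eq:clock}
\end{align}
The equation of state after inflation, the reheating temperature and any late entropy production do not appear.
They dilute $n_B$ and $(k_*/a)^3$ by the same factor.

We use $k_*=0.05\ \mathrm{Mpc}^{-1}$, $A_s=2.1\times10^{-9}$ and $n_{B0}=2.5\times10^{-7}\ \mathrm{cm}^{-3}$~\cite{Planck}.
The left-hand side of Eq.~\eqref{eq:clock} is then $5.9\times10^{70}$.
Eq.~\eqref{eq:hbound} gives $0.93<\omega_*\le1$, so $I/\omega_*$ equals $1.6\times10^{-6}$ within a factor of about two.
Solving for $\cN_*$, we find
\begin{align}
\cN_*=49.6\pm0.3-0.33\ln\frac{b}{10^{-2}} .
\label{eq:Nstar}
\end{align}
This corresponds to $\tau_*\simeq0.10$, as used in Sec.~\ref{sec:pert}.
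The normalization $\lambda^2=12\pi^2A_sv_*^2e^{\tau_*}$ gives $\lambda=1.7\times10^{-5}$, or an inflaton mass of $4\times10^{13}$~GeV.
The small number required by $A_s$ is thus a superpotential coupling, which is stable under radiative corrections.

\begin{table}[t]
\centering
\caption{Predictions once the observed baryon density is imposed. The last column assumes matter domination until the inflaton decays; the other columns do not.}
\label{tab:results}
\vspace{2mm}
\begin{tabular}{ccccc}
\hline
$b$&$\cN_*$&$n_s$&$r$&$T_{\rm RH}/\kappa$ [GeV]\\
\hline\hline
$3\times10^{-2}$&49.3&0.9686&0.0082&$5\times10^{8}$\\
$10^{-2}$&49.6&0.9688&0.0081&$1.4\times10^{9}$\\
$10^{-3}$&50.4&0.9693&0.0079&$1.4\times10^{10}$\\
\hline
\end{tabular}
\end{table}

The predictions are shown in Table~\ref{tab:results}.
The uncertainty in Eq.~\eqref{eq:Nstar} changes $n_s$ by $2\times10^{-4}$.
The second-order slow-roll terms omitted from Eq.~\eqref{eq:obs} are of order $(1-n_s)^2\simeq10^{-3}$.
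For $b=10^{-2}$ the spectral index is $0.2\sigma$ from the CMB value and $1.4\sigma$ from the value with DESI.
The tensor-to-scalar ratio is well below the present limit.

The decay rate of the inflaton must of course be such that Eq.~\eqref{eq:Nstar} is realized.
Suppose that the universe is matter dominated until the decay, and write $a^3\rho=3hH=\kappa\lambda C$.
The number $\kappa$ is of order one and is set by the first oscillations. We do not calculate it.
From $n_B/s=(3T_{\rm RH}/4)\,c_sQ/(a^3\rho)=8.7\times10^{-11}$ we estimate
\begin{align}
T_{\rm RH}\sim1.4\times10^{9}\,\kappa\ \mathrm{GeV}\times\frac{10^{-2}}{b}.
\end{align}
For $b=3\times10^{-2}$ this is comparable to the temperature chosen in Ref.~\cite{KU} in view of the gravitino problem.

\subsection{Preheating}
\label{sec:pre}

We label the first passage through the origin by the subscript $1$.
Until then the field has not oscillated, and we treat it as homogeneous.
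We need bounds on the energy density $\rho_1$ and on $h_1$.

After the end of inflation $d\ln\rho/d\sigma=x\ge\sqrt2$.
With $y^2=u/(1-u)$, the inequality $G\ge(1-u)^{-3}$ gives $\sigma\ge\sqrt2\,y$. Hence
\begin{align}
\rho_1\le\frac32\lambda^2u_e\,e^{-\sqrt2\,\sigma_e}
\le\frac32\lambda^2\max_{y>0}\frac{y^2e^{-2y}}{1+y^2}<\frac{\lambda^2}{8},
\label{eq:rho1}
\end{align}
where the maximum is $0.081$, at $y=0.68$.

At $\tau=2$ we have $v=2.90$ and $\beta=6.68$.
Either $\epsilon>1$ there, or Eq.~\eqref{eq:strip} gives $z(z-1)\le\beta/2$ and so $z<2.4$.
In both cases $x>1.2$ from then on.
The remaining distance is $\sigma\le\sqrt{2uG}=2/v<0.69$.
Since $|d\ln h/d\sigma|=3/x-x/2<1.9$, the increase of $\ln h$ is less than $1.32$.
Eq.~\eqref{eq:hbound} gives $h(2)<2.3\,C$, so
\begin{align}
h_1<10\,C .
\label{eq:h1}
\end{align}

After this time we allow $\Phi$ to be arbitrarily inhomogeneous, with $\Psi=0$.
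It may couple to any other matter that conserves $B-L$ and has pressure $p\le\rho$.
As usual in studies of preheating, the expansion is determined by spatial averages.
Kinetic energy does not contribute to $\rho-p$, and gradient energy contributes positively, so
\begin{align}
\dot h=\tfrac12a^3\langle\rho-p\rangle\ge a^3\langle V\rangle .
\end{align}
The total charge, including that of the decay products, obeys $\dot Q=-a^3\langle\partial_\vartheta V\rangle$.
Eq.~\eqref{eq:V} gives the pointwise inequality
\begin{align}
|\partial_\vartheta V|\le\left(\frac{2nb}{1-b}\,u^{n/2}+nG\,u^n\right)V .
\end{align}
Suppose that $|\Phi|^2\le U(t)\le1/8$ everywhere in space.
The second term is then less than $10^{-7}$ of the first.
Integrating over time and using Eqs.~\eqref{eq:main} and \eqref{eq:h1}, we obtain
\begin{align}
\frac{|\Delta Q|}{Q}<1.6\times10^{-5}\int_{h_1}(8U)^{12}\,\frac{dh}{h_1}.
\label{eq:prebound}
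\end{align}
No expansion in the inhomogeneity has been made.

The condition on $U$ is weak.
Since $\lambda^2|\Phi|^2\lesssim V$, a region can reach $|\Phi|^2=1/8$ only if its energy density returns to more than $\rho_1$, by Eq.~\eqref{eq:rho1}.
Let us allow the extreme value $U=1/8$ until $h=300\,h_1$.
In matter domination $h\propto1/H$, so this covers more than a hundred oscillations.
After that let us allow $U=10^{-2}$, which corresponds to several thousand times the mean density or more.
We keep this value until $h=10^{15}h_1$, by which time the inflaton has decayed if $T_{\rm RH}\ge10^8$~GeV.
Eq.~\eqref{eq:prebound} then gives
\begin{align}
\frac{|\Delta Q|}{Q}<4.8\times10^{-3}+1.2\times10^{-3}<1\% .
\end{align}
Within these limits resonance, fragmentation and oscillon formation only redistribute the charge.
They can change the expansion history, but Eq.~\eqref{eq:clock} does not depend on it.

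\section{Conclusions}
\label{sec:conclusion}

We have constructed a supergravity model of AD inflation with the same number of superfields as that of Ref.~\cite{KU}.
The form of its superpotential is fixed by $U(1)_R\times Z_{24}$, and it needs no large nonminimal coupling.
The field $\Psi$ has a positive mass squared along the whole trajectory.
The phase of the inflaton is heavy when the CMB scales leave the horizon.
As a result the size of the asymmetry does not depend on the initial phase, and the isocurvature perturbation is negligible.

The charge is fixed before inflation ends, and we have determined it within a factor of two by inequalities.
For a given $b$, the observed baryon density then fixes the e-folding number to $\pm0.3$, whatever the reheating history.
The predictions are $n_s\simeq0.969$ and $r\simeq0.008$.
The latter is within reach of experiments aiming at $\sigma(r)\simeq10^{-3}$.

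Several points remain open.
The K\"ahler potential~\eqref{eq:K} and the order of the discrete symmetry were chosen, and we have not derived them from a more fundamental theory.
The preheating bound assumes a limit on the peak amplitude, which we have not derived from the nonlinear dynamics.
It also omits fluctuations of $\Psi$, whose charge-violating couplings contain similarly high powers of $\Phi$.
Finally, our inflaton is a gauge singlet, and the extension to a flat direction of the minimal supersymmetric standard model is left for future work.

\end{document}
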